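\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\def\PA{{\widehat A}}
\def\PB{{\widehat B}}
\def\PK{{\widehat K}}
\def\PE{{\widehat E}}
\def\PT{{\widehat T}}
\def\PG{{\widehat G}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cI{\mathcal{I}}
\def\cJ{\mathcal{J}}
\def\cO{\mathcal{O}}
\def\cS{\mathcal{S}}
\def\bC{\mathbb{C}}
\def\bL{\mathbb{L}}
\def\bM{\mathbb{M}}
\def\bP{\mathbb{P}}
\def\bQ{\mathbb{Q}}
\def\bZ{\mathbb{Z}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dv}{div}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{prop}[lemm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lemm]{Definition}
\newtheorem{rema}[lemm]{Remark}
\newtheorem{exam}[lemm]{Example}

\begin{document}
\title[A converse to generic vanishing]{Cohomological support loci: a converse to generic vanishing}
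\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a complex abelian variety and let $k\geq 0$. We determine all sequences of subsets of $\Pic^0(A)$ which occur as $V^0(\omega_X),\dots,V^k(\omega_X)$ for a smooth projective variety $X$ with Albanese variety $A$, and we realize each of them with $X$ of general type. We then determine the loci $V^0(\omega_X)$ of varieties of maximal Albanese dimension, up to taking a general slice. All these slices also occur in every other Albanese fiber dimension.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{gl1, gl2}, Green and Lazarsfeld studied the cohomological support loci
$$V^i(\omega_X)=\{P\in\Pic^0(X)\mid H^i(X,\omega_X\otimes P)\neq 0\}$$
of a smooth complex projective variety $X$. By their work and that of Simpson \cite{sim}, each of these loci is a finite union of \emph{torsion cosets}, that is, of translates of abelian subvarieties by torsion points. Results of Koll\'ar, Hacon and Pareschi--Popa add a propagation property which relates different degrees. More is true for special classes of varieties. If $X$ is of general type, the abelian subvarieties underlying the components of $V^0(\omega_X)$ generate $\Pic^0(X)$ when the Albanese fiber dimension is $0$ (Chen--Hacon \cite[Theorem 1]{CH}) or $1$ (Jiang--Sun \cite[Theorem 1.1]{JS}).

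We prove that, when the dimension of $X$ is left free, linearity and propagation are the only constraints, even for varieties of general type.

\begin{theo}\label{theo}
Let $A$ be a non-zero abelian variety, let $k\geq0$, and let $\Sigma^0,\dots,\Sigma^k$ be subsets of $\PA=\Pic^0(A)$. Set $\Sigma^{-1}=\emptyset$. The following are equivalent.
\begin{itemize}
\item[(a)] There is a smooth projective variety $X$ with Albanese variety $A$ such that $V^i(\omega_X)=\Sigma^i$ for $0\leq i\leq k$.
\item[(b)] There is such a variety which is moreover of general type.
\item[(c)] Each $\Sigma^i$ is a finite, possibly empty, union of torsion cosets. Moreover, if an irreducible component $W$ of $\Sigma^i$ is not contained in $\Sigma^{i-1}$, then
$$W\subset \Sigma^j\quad\text{for}\quad i\leq j\leq\min\{k,\ i+\codim W\}.$$
\end{itemize}
\end{theo}

For $k=0$, this says that \emph{every} finite union of torsion cosets is the locus $V^0(\omega_X)$ of a variety of general type. Jiang and Sun observed that $V^0(\omega_X)$ can be empty as soon as the Albanese fiber dimension is at least $2$. Theorem \ref{theo} shows that no weaker restriction on $V^0(\omega_X)$ can replace their generation theorem in all fiber dimensions.

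The varieties in Theorem \ref{theo} have large Albanese fibers. Our second result concerns small fibers, and here one more condition appears. We call a finite union $\Sigma$ of torsion cosets \emph{Galois stable} if, for every torsion point $P\in\Sigma$ and every integer $u$ prime to the order of $P$, we have $P^{\otimes u}\in\Sigma$. We call $\Sigma\subset\PA$ a \emph{general slice} of $V^0(\omega_X)$ if the Albanese variety of $X$ is a product $A\times T$ and
$$V^0(\omega_X)\cap(\PA\times U)=\Sigma\times U$$
for some dense open subset $U$ of $\PT$.

\begin{theo}\label{theo2}
Let $A$ be a non-zero abelian variety. A subset $\Sigma\subset\PA$ is a general slice of $V^0(\omega_X)$ for some smooth projective variety $X$ of maximal Albanese dimension if and only if it is a Galois stable finite union of torsion cosets. In that case, for every $d\geq 0$, it is a general slice of $V^0(\omega_X)$ for some $X$ of general type and of Albanese fiber dimension $d$.
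\end{theo}

When $d=0$ and $\Sigma\neq\PA$, these varieties satisfy $\chi(X,\omega_X)=0$. The first varieties of general type and of maximal Albanese dimension with this property were found by Ein and Lazarsfeld \cite[Example 1.13]{el}, and their structure was studied in \cite{CDJ, CJ, DJL}. By Theorem \ref{theo2}, every proper Galois stable configuration of torsion cosets appears in their support loci.

For finite CW complexes, Wang \cite{W} showed that any subvariety defined over $\bZ$ of a character torus is a cohomology jump locus. For projective varieties, the closest results we know are individual examples: see \cite[Section 4]{CDJ}, \cite[Section 3]{JS}, and \cite[Example 1.7]{sch}, where Galois stability fails. Like most of these examples, ours are quotients of products by finite abelian groups. The use of such quotients to keep only chosen holomorphic forms also appears in work of Cynk--Hulek \cite{CyH} and Schreieder \cite{schr} on Hodge numbers.

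It is not hard to produce one prescribed coset with a cyclic cover of $A$. When several such covers are combined, however, all products of their characters contribute, and unwanted components appear. We remove them with a Fermat hypersurface in Theorem \ref{theo}, and with a product of curves covering an elliptic curve in Theorem \ref{theo2}.

Section 2 collects the facts we need. Theorem \ref{theo} is proved in Section 3, where we also prescribe the sheaves $R^ja_{X*}\omega_X$. Section 4 contains the proof of Theorem \ref{theo2} and a version for the higher loci.

\section{Notation and preliminaries}

We work over $\bC$. Throughout, $A$ is an abelian variety of dimension $q\geq1$. Points of $\PA$ are viewed as line bundles on $A$, and the group law of $\PA$ is often written additively. The Albanese morphism of $X$ is $a_X:X\to A_X$, and the Albanese fiber dimension is $\dim X-\dim a_X(X)$. For a coherent sheaf $\cF$ on $A$ and a morphism $t:X\to A$, we set
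\begin{align*}
V^i(\cF)&=\{P\in\PA\mid H^i(A,\cF\otimes P)\neq0\},\\
V^i(\omega_X,t)&=\{P\in\PA\mid H^i(X,\omega_X\otimes t^*P)\neq0\}.
\end{align*}

\begin{theo}\label{structure}
Let $t:X\to A$ be a morphism from a smooth projective variety, and let $\cF$ be a direct summand of some $R^jt_*\omega_X$.
\begin{enumerate}
\item We have $Rt_*\omega_X\simeq\bigoplus_jR^jt_*\omega_X[-j]$. Each $R^jt_*\omega_X$ is torsion-free on $t(X)$, and is zero for $j>\dim X-\dim t(X)$.
\item The loci $V^i(\omega_X,t)$ and $V^i(\cF)$ are finite unions of torsion cosets.
\item We have $V^0(\cF)\supset V^1(\cF)\supset\cdots$ and $\codim V^i(\cF)\geq i$. If $\cF\neq0$, then $V^0(\cF)\neq\emptyset$.
\item A component of $V^0(\cF)$ of codimension $c$ is contained in $V^c(\cF)$.
\end{enumerate}
\end{theo}

\begin{proof}
See \cite[Theorem 2.1]{K1} and \cite[Theorem 3.1]{K2} for (1), \cite[Corollaries 3.2 and 4.2]{Hac} for (3), and \cite[Proposition 3.15]{pp} for (4). The last assertion in (3) uses that the Fourier--Mukai transform is an equivalence. By \cite{gl2, sim} (see also \cite[Theorem 1.6]{sch}), all the loci $\{P\mid h^i(X,\omega_X\otimes t^*P)\geq m\}$ are finite unions of torsion cosets. By (1) and semicontinuity, each component of $V^i(\cF)$ is a component of one of them. This gives (2).
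\end{proof}

\begin{defi}
A sequence $(\Sigma^0,\dots,\Sigma^k)$ is \emph{admissible} if it satisfies condition (c) of Theorem \ref{theo}. A \emph{$GV$-sequence} is an admissible sequence $(\Sigma^0,\dots,\Sigma^q)$ which is decreasing and satisfies $\codim\Sigma^i\geq i$ for all $i$.
\end{defi}

Thus the loci of any sheaf $\cF$ as in Theorem \ref{structure} form a $GV$-sequence.

\begin{lemm}\label{pullback}
Let $p:A\to B$ be a surjective homomorphism of abelian varieties whose kernel has dimension $c$, and let $\widehat p:\PB\to\PA$ be its dual. For any coherent sheaf $\cG$ on $B$,
$$V^i(p^*\cG)=\bigcup_{j=0}^c\widehat p\big(V^{i-j}(\cG)\big).$$
\end{lemm}

\begin{proof}
If $P\notin\widehat p(\PB)$, then $P$ is non-trivial on each component of each fiber of $p$, so $Rp_*P=0$. For the other points, use the projection formula and
$$Rp_*\cO_A\simeq\bigoplus_{Q\in\ker\widehat p}\ \bigoplus_{j=0}^c Q^{\oplus\binom cj}[-j].\qedhere$$
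\end{proof}

\begin{lemm}\label{albanese}
Let $t:X\to A$ be a morphism from a smooth projective variety of dimension $n$. If $h^{n-1}(X,\omega_X)=\dim A$ and $V^n(\omega_X,t)=\{0\}$, then $t$ is the Albanese morphism of $X$.
\end{lemm}

\begin{proof}
By Serre duality, $t^*:\PA\to\Pic^0(X)$ is an injective homomorphism between abelian varieties of the same dimension.
\end{proof}

Let $\gamma$ be an automorphism of finite order of a smooth variety. Suppose that its differential at a fixed point has eigenvalues $\exp(2\pi\sqrt{-1}\,\theta_i)$, with $0\leq\theta_i<1$. The \emph{age} of $\gamma$ at this point is $\sum_i\theta_i$.

\begin{lemm}\label{quotient}
Let a finite group $\Gamma$ act faithfully on a smooth projective variety $Z$, and let $f:Z\to A$ be a $\Gamma$-invariant morphism. Let $X$ be a desingularization of $Z/\Gamma$, with induced morphism $t:X\to A$.
\begin{enumerate}
\item We have $R^jt_*\omega_X\simeq(R^jf_*\omega_Z)^\Gamma$ for all $j$.
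\item If $Z$ is of general type and every $\gamma\neq1$ has age $\geq1$ at each of its fixed points, then $X$ is of general type.
\end{enumerate}
\end{lemm}

\begin{proof}
The quotient $Z/\Gamma$ has rational singularities, and its dualizing sheaf is the invariant part of the direct image of $\omega_Z$. This gives (1). In (2), no $\gamma\neq 1$ fixes a divisor pointwise, so $K_Z$ is the pull-back of $K_{Z/\Gamma}$. The singularities of $Z/\Gamma$ are canonical by the Reid--Tai criterion \cite[(4.11)]{R}.
\end{proof}

We also need a standard description of abelian covers. Let $\Delta_1,\dots,\Delta_r$ be effective $\bQ$-divisors on $A$ and let $L_1,\dots,L_r$ be integral divisors with $L_s\sim_\bQ\Delta_s$. Choose $N\geq 1$ and rational functions $\varphi_s$ such that $\dv\varphi_s=N(L_s-\Delta_s)$, and let $\alpha_s$ be an $N$-th root of $\varphi_s$. The field $\bC(A)(\alpha_1,\dots,\alpha_r)$ is Galois over $\bC(A)$, with abelian group $G$ of exponent dividing $N$. Let
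\begin{equation}\label{cover}
\pi:Y\to A
\end{equation}
be a smooth projective $G$-equivariant model of this field. We have a decomposition into eigensheaves of rank one
$$\pi_*\omega_Y=\bigoplus_{\chi\in\PG}\cF_\chi,$$
where $\PG$ is the character group of $G$, and the invariant part is $\cO_A$. Let $\chi_s$ be the character by which $G$ acts on $\alpha_s$. We write $\cJ(\Delta)$ for the multiplier ideal of $\Delta$ (see \cite[Chapter 9]{laz}).

\begin{lemm}\label{eigen}
Let $\alpha\in\bC(Y)^*$ be an eigenvector with character $\chi$. Assume that $\dv(\alpha^N)=N(L-\Delta)$ on $A$, with $L$ integral and $\Delta$ effective. Then $\cF_\chi\simeq\cO_A(L)\otimes\cJ(\Delta)$. In particular, $\cF_{\chi_s}\simeq\cO_A(L_s)\otimes\cJ(\Delta_s)$.
\end{lemm}

\begin{proof}
Let $\eta$ be a non-zero holomorphic $q$-form on $A$. The rational $q$-forms on $Y$ with character $\chi$ are the forms $h\alpha\,\pi^*\eta$, with $h\in\bC(A)$. Such a form is regular over an open subset of $A$ if and only if $|h\alpha|^2$ is locally integrable on that subset. If $\lambda$ and $\delta$ are local equations of $L$ and $N\Delta$, the condition is that $|h\lambda|^2|\delta|^{-2/N}$ be locally integrable. This means that $h\lambda$ is a section of $\cJ(\Delta)$.
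\end{proof}

We always include among the pairs $(L_s,\Delta_s)$ one in which $L_s$ is very ample and $2\Delta_s$ is a smooth member of $|2L_s|$. Then $Y$ dominates a double cover of $A$ of general type. Hence $Y$ is of general type, $G\neq1$, and one of the $\cF_\chi$ is an ample line bundle.

\section{Proof of Theorem \ref{theo}}

We first construct sheaves whose loci involve at most two cosets.

\begin{lemm}\label{block}
Let $\PB\subset\PB_0$ be abelian subvarieties of $\PA$, of codimensions $c\geq c_0$, and let $m$ be an integer. Assume that either $c_0=m=c$ or $c_0<m<c$. Then there are a divisor $L$ on $A$ and an effective divisor $D\in|2L|$ such that $\cF=\cO_A(L)\otimes\cJ(\frac12D)$ satisfies
$$V^i(\cF)=\begin{cases}\PB_0&\text{if }0\leq i\leq c_0,\\ \PB&\text{if }c_0<i\leq m,\\ \emptyset&\text{if }i>m.\end{cases}$$
\end{lemm}

\begin{proof}
Let $B$ be the dual of $\PB$. Choose a very ample divisor $H_B$ on $B$ and a smooth $D_B\in|2H_B|$; both are zero if $B$ is a point. If $c_0=m=c$, we take for $L$ and $D$ the pull-backs of $H_B$ and $D_B$ by $A\to B$, and we apply Lemma \ref{pullback}.

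Assume now $c_0<m<c$. Choose an abelian subvariety $\PK\subset\PB_0$ such that the sum map $\PB\times\PK\to\PB_0$ is an isogeny. Dualizing gives a surjective homomorphism $p:A\to B\times K$ whose kernel has dimension $c_0$. Set
$$g=\dim K=c-c_0,\qquad l=m-c_0,\qquad s=g-l+1,$$
so that $2\leq s\leq g$.

Let $H$ be a very ample divisor on $K$ and let $V\subset H^0(K,\cO_K(H))$ be a general subspace of dimension $s$. Its base scheme $R$ is a smooth complete intersection of codimension $s$. The sheaf $\cG=\cI_R(sH)$ has the Koszul resolution
$$0\to\cO_K\to{\textstyle\bigwedge^{s-1}}V\otimes\cO_K(H)\to\cdots\to V\otimes\cO_K((s-1)H)\to\cG\to0.$$
All terms of the resolution except $\cO_K$ are sums of ample line bundles. Hence, for $P\in\PK$ and $i\geq1$,
$$H^i(K,\cG\otimes P)\simeq H^{i+s-1}(K,P).$$
Moreover $\cG$ contains the ample line bundle $\cO_K((s-1)H)$. So $V^0(\cG)=\PK$, $V^i(\cG)=\{0\}$ for $1\leq i\leq l$, and $V^i(\cG)=\emptyset$ for $i>l$.

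Let $D_K$ be the sum of $2s$ general members of $|V|$, and let $\mu$ be the blow-up of $R$, with exceptional divisor $E$. Then $\mu^*D_K$ is the sum of $2sE$ and a reduced divisor, and it has simple normal crossing support. Therefore
$$\cJ(\tfrac12D_K)=\mu_*\cO\big((s-1)E-sE\big)=\cI_R.$$
We take $L=p^*(H_B\times K+B\times sH)$ and $D=p^*(D_B\times K+B\times D_K)$. As $p$ is smooth, we get $\cF=p^*(\cO_B(H_B)\boxtimes\cG)$. The K\"unneth formula and Lemma \ref{pullback} give the required loci.
\end{proof}

We call a \emph{block} any sheaf $\cF\otimes\tau^{-1}$, where $\cF$ is as in Lemma \ref{block} and $\tau\in\PA$ is a torsion point. Its loci are $\tau+V^i(\cF)$.

\begin{lemm}\label{decomposition}
Let $(\Sigma^0,\dots,\Sigma^k)$ be admissible. There are sheaves $\cG_0,\dots,\cG_k$, each a finite direct sum of blocks, such that
$$\Sigma^i=\bigcup_{j=0}^iV^{i-j}(\cG_j)\qquad\text{for }0\leq i\leq k.$$
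For a $GV$-sequence, we may take $\cG_j=0$ for all $j>0$.
\end{lemm}

\begin{proof}
A block $\cF$ placed in $\cG_j$ contributes $V^{i-j}(\cF)$ in degree $i$. Let $W$ be a component of some $\Sigma^i$, of codimension $c$. It suffices to place a block whose contribution in degree $i$ contains $W$, and whose contribution in each degree $i'\leq k$ is contained in $\Sigma^{i'}$.

Let $j\geq 0$ be the least index such that $W\subset\Sigma^j\cap\dots\cap\Sigma^i$. If $i-j\geq c$, we place in $\cG_{i-c}$ a block whose loci are $W$ in degrees $0,\dots,c$ and are empty afterwards. It contributes $W$ in degrees $i-c,\dots,i$, as required.

Assume now $i-j<c$. Let $W_0$ be a component of $\Sigma^j$ containing $W$, and let $c_0$ be its codimension. Since $W\not\subset\Sigma^{j-1}$, we have $W_0\not\subset\Sigma^{j-1}$. By admissibility,
$$W_0\subset\Sigma^{i'}\qquad\text{for }j\leq i'\leq\min\{k,j+c_0\}.$$
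If $i\leq j+c_0$, we place in $\cG_j$ a block whose loci are $W_0$ in degrees $0,\dots,c_0$ and are empty afterwards. Otherwise $c_0<i-j<c$. We then write $W=\tau+\PB$ and $W_0=\tau+\PB_0$ with $\tau$ torsion, apply Lemma \ref{block} with $m=i-j$, and place $\cF\otimes\tau^{-1}$ in $\cG_j$. It contributes $W_0$ in degrees $j,\dots,j+c_0$ and $W$ in degrees $j+c_0+1,\dots,i$.

For a $GV$-sequence we always have $j=0$ and $c\geq i$, so every block is placed in $\cG_0$.
\end{proof}

The next proposition realizes the $\cG_j$ as the full direct images of a canonical bundle, with no additional summands.

\begin{prop}\label{main}
Let $\cG_0,\dots,\cG_k$ be finite direct sums of sheaves of the form $\cO_A(L)\otimes\cJ(\Delta)$, where $L$ is an integral divisor and $\Delta\sim_\bQ L$ is an effective $\bQ$-divisor. Then there is a smooth projective variety $X$ of general type, with $A_X=A$ and $\dim X=q+d$ for some $d>k$, such that
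$$R^ja_{X*}\omega_X\simeq\begin{cases}\cG_j&\text{if }0\leq j\leq k,\\ \cO_A&\text{if }j=d,\\ 0&\text{otherwise.}\end{cases}$$
\end{prop}

\begin{proof}
List the given summands of all the $\cG_j$, with repetitions, as $\cO_A(L_s)\otimes\cJ(\Delta_s)$ for $1\leq s\leq r$. Let $j(s)$ be the index such that the $s$-th summand belongs to $\cG_{j(s)}$. Let $\pi:Y\to A$ be the cover (\ref{cover}) defined by these pairs and by the additional very ample pair, with group $G$ and characters $\chi_s$.

Let $C$ be the genus $2$ curve $y^2=x^5-1$, on which the group $\mu_5$ of fifth roots of unity acts by multiplying $x$. On $H^0(C,\omega_C)$ it acts with two distinct non-trivial characters $\epsilon$ and $\epsilon^2$, and on $H^1(C,\omega_C)$ it acts trivially. We set
$$\Gamma=G\times\mu_5^k\times\mu_3$$
and denote by $e$ the exponent of $\Gamma$. This group acts on $Y$ through $G$ and on $C^k$ through $\mu_5^k$.

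\medskip
\noindent{\bf Step 1.} {\em We construct an action of $\Gamma$ on a Fermat hypersurface.}

For $1\leq s\leq r$, define a character of $\Gamma$ by
$$\psi_s=\big(\chi_s^{-1};\ \underbrace{1,\dots,1}_{j(s)},\underbrace{\epsilon^{-1},\dots,\epsilon^{-1}}_{k-j(s)};\ 1\big).$$
Call a character of $\Gamma$ \emph{idle} if it is non-trivial on $\mu_3$. For any $v\geq2$, every element of $\bZ/3\bZ$ is a sum of $v$ non-zero elements, so every character of $\Gamma$ is a product of $v$ idle characters.

We extend $\psi_1,\dots,\psi_r$ to a list $\psi_1,\dots,\psi_M$. We first append each idle character $e+1$ times. We then append $v\geq2$ more idle characters, choosing $v$ and these characters so that
$$e\mid M+1\qquad\text{and}\qquad\psi_1\cdots\psi_M=1.$$
Let $\Gamma$ act on the coordinate $x_i$ of $\bP^{M-1}$ by $\psi_i$. This action preserves
$$F=\{x_1^{M+1}+\dots+x_M^{M+1}=0\},$$
which is smooth of dimension $M-2\geq2$, with $\omega_F\simeq\cO_F(1)$.

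A basis of $H^0(F,\omega_F)$ is given by the residues of the forms $x_i\Omega/\sum_l x_l^{M+1}$, where $\Omega=\sum_l(-1)^lx_l\,dx_1\wedge\dots\wedge\widehat{dx_l}\wedge\dots\wedge dx_M$. Both $\Omega$ and the denominator are invariant. Hence, as a representation of $\Gamma$,
\begin{equation}\label{fermat}
H^0(F,\omega_F)\simeq\psi_1\oplus\dots\oplus\psi_M.
\end{equation}
The only other non-zero cohomology group of $\omega_F$ is $H^{M-2}(F,\omega_F)$, which is the trivial representation.

Let $Z=Y\times C^k\times F$, let $X$ be a desingularization of $Z/\Gamma$, and let $t:X\to A$ be the induced morphism. Set $d=k+M-2$.

\medskip
\noindent{\bf Step 2.} {\em The variety $X$ is of general type.}

Let $\gamma\neq1$ be an element of $\Gamma$. Every character is a quotient of two idle characters, so there are two idle characters with different values at $\gamma$. Each occurs at least $e+1$ times in the list. Thus, at any fixed point of $\gamma$ in $\bP^{M-1}$, at least $e+1$ eigenvalues of its differential are different from $1$. At a fixed point in $F$, at least $e$ of them remain on the tangent space of $F$. They are $e$-th roots of unity, so the age is at least $1$.

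The same bound then holds at every fixed point of $\gamma$ in $Z$. In particular the action on $Z$ is faithful. Since $Z$ is of general type, so is $X$ by Lemma \ref{quotient}.

\medskip
\noindent{\bf Step 3.} {\em We compute the direct images.}

As $\pi$ is generically finite, $R^i\pi_*\omega_Y=0$ for $i>0$. Lemma \ref{quotient} gives
$$R^jt_*\omega_X\simeq\bigoplus_{j'+j''=j}\Big(\pi_*\omega_Y\otimes H^{j'}(C^k,\omega_{C^k})\otimes H^{j''}(F,\omega_F)\Big)^\Gamma.$$
We consider in turn the lines which make up the cohomology of $\omega_F$.

The idle lines in (\ref{fermat}) give no invariants, because $\mu_3$ acts trivially on $Y\times C^k$.

Consider the line $\psi_s$, with $s\leq r$. Invariance under $\mu_5^k$ forces us to take $H^1(C,\omega_C)$ on the first $j(s)$ copies of $C$, and the $\epsilon$-eigenline of $H^0(C,\omega_C)$ on the others. Invariance under $G$ selects $\cF_{\chi_s}$. By Lemma \ref{eigen}, this line contributes exactly one copy of $\cO_A(L_s)\otimes\cJ(\Delta_s)$, in degree $j(s)$.

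Finally, $H^{M-2}(F,\omega_F)$ can only be paired with $H^k(C^k,\omega_{C^k})$ and with $(\pi_*\omega_Y)^G=\cO_A$. It contributes $\cO_A$ in degree $d$.

The sheaves $R^jt_*\omega_X$ are therefore as stated. Let $n=q+d$. Since $d\geq k+2$, only $R^dt_*\omega_X=\cO_A$ contributes to $H^i(X,\omega_X\otimes t^*P)$ for $i\geq n-1$. Lemma \ref{albanese} shows that $t=a_X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo}]
Clearly (b) implies (a). Assume (a), and write $\cG_j=R^ja_{X*}\omega_X$. By Theorem \ref{structure}, $\Sigma^i$ is a finite union of torsion cosets, and
\begin{equation}\label{leray}
V^i(\omega_X)=\bigcup_{j=0}^iV^{i-j}(\cG_j).
\end{equation}
For $j<i$, we have $V^{i-j}(\cG_j)\subset V^{i-j-1}(\cG_j)\subset\Sigma^{i-1}$. Hence a component $W$ of $\Sigma^i$ which is not contained in $\Sigma^{i-1}$ is a component of $V^0(\cG_i)$. By Theorem \ref{structure}(3) and (4), $W\subset V^l(\cG_i)\subset V^{i+l}(\omega_X)$ for $0\leq l\leq\codim W$. This proves (c).

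Assume (c), and let $\cG_0,\dots,\cG_k$ be given by Lemma \ref{decomposition}. A torsion line bundle is $\bQ$-linearly trivial, so every block has the form required in Proposition \ref{main}. By (\ref{leray}), the variety given by that proposition satisfies (b).
\end{proof}

Applying the last assertion of Lemma \ref{decomposition} once for each $j$, we obtain in the same way the following more precise statement. It shows that the loci of different direct images are independent of each other.

\begin{theo}\label{refined}
For $0\leq j\leq k$, let $(\Sigma_j^0,\dots,\Sigma_j^q)$ be a sequence of subsets of $\PA$. There is a smooth projective variety $X$ of general type with $A_X=A$ and $V^i(R^ja_{X*}\omega_X)=\Sigma_j^i$ for all $i\leq q$ and $j\leq k$ if and only if each of these sequences is a $GV$-sequence. \qed
\end{theo}

\begin{exam}\label{point}
Let $\tau\in\PA$ be a torsion point of any order. Proposition \ref{main} gives a variety $X$ of general type with $a_{X*}\omega_X\simeq\tau^{-1}$, hence with $V^0(\omega_X)=\{\tau\}$. The \'etale cover of $X$ induced by an isogeny $A'\to A$ has geometric genus $1$ if $\tau$ becomes trivial on $A'$, and geometric genus $0$ otherwise.

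At the other extreme, any sequence whose terms are all equal to $\PA$ or to $\emptyset$ is admissible. So the set of degrees $i\leq k$ in which a general twist of $\omega_X$ has cohomology is arbitrary.
\end{exam}

\section{Fixed Albanese fiber dimension}

\subsection{}
We first show that Galois stability is necessary in maximal Albanese dimension. The argument follows the idea of the decomposition theorem of Chen and Jiang \cite{CJ}, and of its interpretation by local systems in \cite{PPS}. We keep track in addition of the action of $\Aut(\bC)$ on the coefficients.

\begin{prop}\label{galois}
Let $X$ be a smooth projective variety and let $t:X\to A$ be generically finite onto its image. Then $V^0(\omega_X,t)$ is Galois stable.
\end{prop}

\begin{proof}
Let $S$ be an irreducible subvariety of an abelian variety $A$. In this proof, a \emph{local system on $S$} is a complex local system with finite monodromy on a dense open subset of the smooth locus of $S$, and we allow this subset to shrink. Such a local system $\bM$ is given by a generically finite Galois cover $\pi:Y\to S$, with $Y$ smooth and projective, and a representation $M$ of its group $G$. We set
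$$\cS(\bM)=(\pi_*\omega_Y\otimes M)^G.$$
By Lemma \ref{quotient}(1), this sheaf does not depend on the choice of $Y$. It is additive in $\bM$, and it is a non-zero direct summand of $\pi_*\omega_Y$ when $\bM$ is irreducible.

A torsion point $\tau\in\PA$ corresponds to a rank one local system $\bC_\tau$ of finite order, and $\cS(\bM\otimes\bC_\tau)\simeq\cS(\bM)\otimes\tau$. Suppose that $p:A\to B$ is a quotient with connected kernel, that $S=p^{-1}(S')$, and that $\bM'$ is a local system on $S'$. Since $p$ is smooth with trivial relative canonical bundle, $\cS(p^*\bM')\simeq p^*\cS(\bM')$. We call an irreducible $\bM$ \emph{degenerate} if
\begin{equation}\label{degenerate}
\bM\otimes\bC_\tau\simeq p^*\bM'
\end{equation}
for some such $\tau$, $p$ and $\bM'$, with $\dim B<\dim A$.

We claim that an irreducible $\bM$ with $V^0(\cS(\bM))\neq\PA$ is degenerate. By Theorem \ref{structure}, after twisting $\bM$ by some $\bC_\tau$, we may assume that $V^0(\cS(\bM))$ has a component $\PB$ which is an abelian subvariety of codimension $c>0$. Then $\PB\subset V^c(\cS(\bM))$. Let $p:A\to B$ be the dual quotient, and set $f=p\circ\pi$ and $S'=p(S)$. The sheaves
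$$R^jp_*\cS(\bM)=(R^jf_*\omega_Y\otimes M)^G$$
are direct summands of $R^jf_*\omega_Y$. Their twists by a general point of $\PB$ therefore have no higher cohomology, and the Leray spectral sequence gives $R^cp_*\cS(\bM)\neq0$. This sheaf is torsion-free on $S'$. Hence a general fiber $F$ of $Y\to S'$, which may be disconnected, satisfies
$$\big(H^c(F,\omega_F)\otimes M\big)^G\neq0.$$
Since $\dim F=\dim S-\dim S'\leq c$, we get $\dim F=c$ and $S=p^{-1}(S')$.

Let $Y\to Y'\to S'$ be the Stein factorization, and let $G_0$ be the kernel of the action of $G$ on $Y'$. The group $G_0$ preserves each component of $F$, so it acts trivially on $H^c(F,\omega_F)$. Thus $M^{G_0}\neq0$. As $G_0$ is normal and $M$ is irreducible, $G_0$ acts trivially on $M$. The field $\bC(S')$ is algebraically closed in $\bC(S)$, so $\bC(Y')^G=\bC(S')$. Hence $Y'\to S'$ is Galois with group $G/G_0$, and $M$ defines a local system on $S'$ whose pull-back is $\bM$. This proves the claim.

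By induction on $\dim A$, every irreducible $\bM$ can be written as in (\ref{degenerate}) with $\bM'$ non-degenerate, where we now allow $B=A$. The claim and Lemma \ref{pullback} give
$$V^0(\cS(\bM))=\tau+\PB.$$
Let $\sigma\in\Aut(\bC)$ act on the coefficients of local systems. On points of $\PA$ of order $N$, it acts as multiplication by the integer $u$ such that $\sigma(\zeta)=\zeta^u$ for $\zeta\in\mu_N$. Every $u$ prime to $N$ arises in this way. The conjugate $\sigma\bM'$ is again non-degenerate, so
$$V^0(\cS(\sigma\bM))=\sigma(\tau)+\PB.$$
Thus $\sigma$ maps the torsion points of $V^0(\cS(\bM))$ into $V^0(\cS(\sigma\bM))$.

Finally, take $S=t(X)$ and let $\bL$ be the local system on $S$ defined by $t_*\bC$. Then $t_*\omega_X=\cS(\bL)$. As $\bL$ is defined over $\bQ$, its irreducible summands are permuted by $\Aut(\bC)$, and the proposition follows.
\end{proof}

\subsection{}
We can no longer use a Fermat hypersurface to discard characters, because it would increase the Albanese fiber dimension. The following lemma discards them on a general slice instead. Here characters are written additively.

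\begin{lemm}\label{selection}
Let $\pi:Y\to A$ be a cover as in $(\ref{cover})$, with $N$ even, and let $\Xi\subset\PG$ be stable under multiplication by $(\bZ/N\bZ)^*$. There are an abelian variety $T$ and a dense open subset $U\subset\PT$ with the following property. For every $d\geq0$, there is a smooth projective variety $X$ of general type and of Albanese fiber dimension $d$, with $A_X=A\times T$, such that for all $i$,
\begin{equation}\label{slice}
V^i(\omega_X)\cap(\PA\times U)=\Big(\bigcup_{\chi\in\Xi}V^i(\cF_\chi)\Big)\times U.
\end{equation}
\end{lemm}

\begin{proof}
Set $\Lambda=\PG\times\bZ/N\bZ$. Let $\ell_\nu:\Lambda\to\Lambda_\nu$, for $1\leq\nu\leq\rho$, be the following list of surjections onto non-zero groups:
\begin{itemize}
\item the identity of $\Lambda$, taken twice;
\item the map $(\chi,u)\mapsto u\in\bZ/p\bZ$, for each prime $p$ dividing $N$;
\item the map $(\chi,u)\mapsto\chi-u\xi\in\PG$, for each $\xi\in\PG\setminus\Xi$.
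\end{itemize}
Since $\Xi$ is stable under units, we have
\begin{equation}\label{code}
\ell_\nu(\chi,u)\neq0\ \text{ for all }\nu\quad\Longleftrightarrow\quad u\in(\bZ/N\bZ)^*\ \text{ and }\ \chi\in\Xi.
\end{equation}

Fix an elliptic curve $E$, and let $G_\nu$ be the finite abelian group with character group $\Lambda_\nu$. Write $G_\nu$ as a product of non-trivial cyclic groups. For each factor, take a cyclic cover of $E$ which is totally ramified over a non-empty branch locus, these loci being disjoint. The fiber product is a smooth connected $G_\nu$-cover $C_\nu\to E$ in which every non-trivial character is ramified. The direct image of $\omega_{C_\nu}$ is thus a sum of line bundles $\mathcal L_\nu(\theta)$, for $\theta\in\Lambda_\nu$, where $\mathcal L_\nu(0)=\cO_E$ and $\deg\mathcal L_\nu(\theta)>0$ for $\theta\neq0$. We set
$$T=E^\rho,\qquad U=(\PE\setminus\{0\})^\rho,\qquad n=q+\rho.$$

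\medskip
\noindent{\bf Step 1.} {\em The case $d=0$.}

The map $\lambda=(\chi,u)\mapsto(\chi,\ell_1(\lambda),\dots,\ell_\rho(\lambda))$ embeds $\Lambda$ in the character group of $G\times\prod_\nu G_\nu$. Let $\Gamma$ be the annihilator of its image. The quotient group is dual to $\Lambda$, so $G\times\mu_N$ acts faithfully on $(Y\times\prod_\nu C_\nu)/\Gamma$. Let $X_0$ be an equivariant desingularization of this variety. The induced morphism $t_0:X_0\to A\times T$ is surjective and generically finite. By Lemma \ref{quotient},
$$t_{0*}\omega_{X_0}\simeq\bigoplus_{\lambda=(\chi,u)\in\Lambda}\cE_\lambda,\qquad
\cE_\lambda=\cF_\chi\boxtimes\mathcal L_1(\ell_1(\lambda))\boxtimes\dots\boxtimes\mathcal L_\rho(\ell_\rho(\lambda)).$$

For a non-zero $Q\in\PE$, the line bundle $\mathcal L_\nu(0)\otimes Q$ has no cohomology. For $\theta\neq0$ and any $Q\in\PE$, the line bundle $\mathcal L_\nu(\theta)\otimes Q$ has $h^0>0$ and $h^1=0$. By the K\"unneth formula, $V^i(\cE_\lambda)\cap(\PA\times U)$ equals $V^i(\cF_\chi)\times U$ if all $\ell_\nu(\lambda)$ are non-zero, and is empty otherwise. So (\ref{code}) gives (\ref{slice}) for the loci $V^i(\omega_{X_0},t_0)$.

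We have $\cE_0=\cO_{A\times T}$. If $\lambda\neq0$, the first two line bundles in $\cE_\lambda$ have positive degree, so
\begin{equation}\label{top}
V^i(\cE_\lambda)=\emptyset\qquad\text{for }\lambda\neq0\text{ and }i\geq n-1.
\end{equation}
By Lemma \ref{albanese}, $t_0$ is the Albanese morphism of $X_0$.

For each $\nu$, there is a $\lambda$ with $\ell_\nu(\lambda)\neq0$. The locus $V^0(\cE_\lambda)$ is then non-empty and stable under translation by the $\nu$-th factor of $\PT$. Similarly, since one of the $\cF_\chi$ is an ample line bundle, some $V^0(\cE_\lambda)$ is stable under translation by $\PA$. The abelian subvarieties underlying the components of $V^0(\omega_{X_0})$ therefore generate $\PA\times\PT$. For a variety of non-negative Kodaira dimension, this implies that the Albanese morphism factors through the Iitaka fibration \cite[Lemma 4.1]{JS}. As $t_0$ is generically finite, $X_0$ is of general type.

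\medskip
\noindent{\bf Step 2.} {\em The case $d\geq1$.}

Let $F\to\bP^d$ be a double cover branched along a smooth hypersurface of degree $2d+4$, with involution $\iota$. Then $\omega_F$ is ample. The invariant part of its direct image is $\omega_{\bP^d}$, and the anti-invariant part is $\cO_{\bP^d}(1)$. The element $-1\in\mu_N$ defines a non-trivial involution $\iota_0$ of $X_0$, which acts on $\cE_{(\chi,u)}$ by $(-1)^u$.

Let $X$ be a desingularization of $(X_0\times F)/(\iota_0,\iota)$, with induced morphism $t:X\to A\times T$. The fixed locus of $(\iota_0,\iota)$ has codimension at least $2$, so the ages are at least $1$. By Lemma \ref{quotient} and Theorem \ref{structure}(1), $X$ is of general type and
$$Rt_*\omega_X\simeq\bigoplus_{\chi,\ u\text{ odd}}\cE_{(\chi,u)}^{\oplus(d+1)}\ \oplus\bigoplus_{\chi,\ u\text{ even}}\cE_{(\chi,u)}[-d].$$
By (\ref{top}) and Lemma \ref{albanese}, $t$ is the Albanese morphism of $X$. Its general fiber has dimension $d$. Since $N$ is even, all units of $\bZ/N\bZ$ are odd, and (\ref{slice}) follows from (\ref{code}) as in Step 1.
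\end{proof}

We can now prove the existence part of Theorem \ref{theo2} for all the loci at once.

\begin{theo}\label{allslices}
Let $(\Sigma^0,\dots,\Sigma^q)$ be a $GV$-sequence whose terms are Galois stable, and let $d\geq0$. There are a smooth projective variety $X$ of general type and of Albanese fiber dimension $d$, with $A_X=A\times T$, and a dense open subset $U\subset\PT$ such that
$$V^i(\omega_X)\cap(\PA\times U)=\Sigma^i\times U\qquad\text{for }0\leq i\leq q.$$
\end{theo}

\begin{proof}
By Lemma \ref{decomposition}, there are blocks $\cF_s\otimes\tau_s^{-1}$, with $\cF_s=\cO_A(L_s)\otimes\cJ(\frac12D_s)$ and $D_s\in|2L_s|$, such that
$$\Sigma^i=\bigcup_s\big(\tau_s+V^i(\cF_s)\big).$$
Choose divisors $P_s$ with $\cO_A(P_s)\simeq\tau_s^{-1}$, and an even integer $N$ divisible by the orders of all the $\tau_s$. Let $\pi:Y\to A$ be the cover (\ref{cover}) defined by the pairs $(L_s+P_s,\frac12D_s)$ and by the additional very ample pair. We set
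$$\Xi=\{u\chi_s\mid u\in(\bZ/N\bZ)^*,\ s\text{ the index of a block}\}.$$

Let $u$ be an integer prime to $N$. It is odd, and
$$u\big(L_s+P_s-\tfrac12D_s\big)=L'-\tfrac12D_s,\qquad L'=u(L_s+P_s)-\tfrac{u-1}{2}D_s\sim L_s+uP_s.$$
Lemma \ref{eigen}, applied to $\alpha_s^u$, gives $\cF_{u\chi_s}\simeq\cF_s\otimes\tau_s^{-u}$. Hence
$$V^i(\cF_{u\chi_s})=u\tau_s+V^i(\cF_s).$$

We check that this locus is contained in $\Sigma^i$. If $V^i(\cF_s)$ is non-empty, it is an abelian subvariety, and its torsion points of order prime to $N$ are dense in it. Let $\beta$ be such a point. Choose an integer $u'$ which is congruent to $u$ modulo $N$ and to $1$ modulo the order of $\beta$. By Galois stability, $u\tau_s+\beta=u'(\tau_s+\beta)$ lies in $\Sigma^i$, as needed.

Thus $\bigcup_{\chi\in\Xi}V^i(\cF_\chi)=\Sigma^i$ for all $i$, and we apply Lemma \ref{selection}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo2}]
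Let $\Sigma$ be a Galois stable finite union of torsion cosets. Let $\Sigma^i$ be the union of its components of codimension at least $i$. This is a $GV$-sequence. The action of $\Aut(\bC)$ on torsion points, described in the proof of Proposition \ref{galois}, induces an action on torsion cosets which preserves dimensions and inclusions. It permutes the components of $\Sigma$, so each $\Sigma^i$ is Galois stable. Theorem \ref{allslices} now gives the required variety for every $d$.

Conversely, let $\Sigma$ be a general slice of $V^0(\omega_X)$, with $X$ of maximal Albanese dimension. Intersecting $V^0(\omega_X)$ with $\PA\times\{Q\}$, for a torsion point $Q\in U$, we see that $\Sigma$ is a finite union of torsion cosets. Let $P\in\Sigma$ have order $N$, and let $u$ be prime to $N$. Choose a torsion point $Q\in U$ of order prime to $N$, and an integer $u'$ congruent to $u$ modulo $N$ and to $1$ modulo the order of $Q$. By Proposition \ref{galois}, $(uP,Q)=u'(P,Q)$ lies in $V^0(\omega_X)$. Hence $uP\in\Sigma$.
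\end{proof}

\begin{rema}
The set $\Sigma$ in Theorem \ref{theo2} may be finite or empty. This is compatible with the generation theorems of \cite{CH} and \cite{JS}, because $V^0(\omega_X)$ has other components lying over $\PT\setminus U$. It also shows that the auxiliary factor $T$ cannot be omitted when $d\leq1$.

We have not characterized the whole locus $V^0(\omega_X)$, as opposed to its general slices, for a fixed Albanese fiber dimension $d$. For $d\geq1$, we have also not determined which slices can occur besides the Galois stable ones. In Proposition \ref{main}, the fiber dimension grows with the order of $G$, and we do not know whether it can be bounded. A first test is Example \ref{point}: if $X$ is of general type and $V^0(\omega_X)$ is a single point, is the order of this point bounded in terms of the Albanese fiber dimension of $X$?
\end{rema}

\end{document}
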